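# A short proof of the endpoint Schatten estimate for Riesz transform commutators on the Heisenberg group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fan, Li, McDonald, Sukochev and Zanin proved that the commutator of a Riesz transform on $\mathbb H^n$ with a bounded function $f$ lies in $\mathcal L_{2n+2,\infty}$ if and only if $f\in\dot W^{1,2n+2}$. We give a short proof from textbook facts. For the lower bound, we test the commutator on one finite family of disjoint balls. For the upper bound, we cut its kernel once. A separate final section proves an exact Weyl law, which implies their trace formula.

## 1. Introduction

Write points of $\mathbb H^n=\mathbb R^{2n}\times\mathbb R$ as $x=(x',x'')$, with $x'=(x_1,\dots,x_{2n})$. The product and the dilations are
$$xy=\Big(x'+y',\ x''+y''+\sum_{j=1}^n(x_jy_{n+j}-x_{n+j}y_j)\Big),\qquad \delta_rx=(rx',r^2x'').$$
The horizontal left-invariant vector fields are
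$$X_j=\partial_{x_j}-x_{n+j}\partial_{x''},\qquad X_{n+j}=\partial_{x_{n+j}}+x_j\partial_{x''}\qquad(1\le j\le n).$$
Put $\nabla=(X_1,\dots,X_{2n})$, $\Delta=\sum_jX_j^2$ and $Q=2n+2$. The space $\dot W^{1,Q}$ consists of the tempered distributions with $\nabla f\in L^Q$, with seminorm $\|\nabla f\|_Q$. Functions are complex valued.

Fix $\ell\in\{1,\dots,2n\}$ and let $M_f$ denote multiplication by $f$. On $L^2(\mathbb H^n)$ define
$$R=X_\ell(-\Delta)^{-1/2},\qquad A_f=RM_f-M_fR.$$
For a bounded operator $A$, let $s_N(A)=\inf\{\|A-F\|:\operatorname{rank}F<N\}$. The class $\mathcal L_{Q,\infty}$ is defined by finiteness of $\|A\|_{Q,\infty}=\sup_{N\geq1}N^{1/Q}s_N(A)$.

**Theorem 1** ([FLMSZ, Theorem 1.1]). *Let $f\in L^\infty(\mathbb H^n)$. Then $A_f\in\mathcal L_{Q,\infty}$ if and only if $f\in\dot W^{1,Q}$. Moreover,*
$$c\|\nabla f\|_Q\le\|A_f\|_{Q,\infty}\le C\|\nabla f\|_Q,$$
*where $c,C>0$ depend only on $n$.*

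### Previous proofs

The Euclidean theorem goes back to Rochberg–Semmes [RS] and Connes–Sullivan–Teleman [CST]; see also [LMSZ, F]. The following proofs cover $\mathbb H^n$.

* The original proof [FLMSZ] obtains the upper bound from double operator integrals and a Cwikel estimate on the group. It obtains the lower bound from a formula for singular traces of $|A_f|^Q$.
* Li, Xiong and Yang [LXY] treat stratified groups. They use Alpert bases, nearly weakly orthonormal sequences, and a characterisation of $\dot W^{1,Q}$ by mean oscillations.
* Hytönen [H1] treats metric spaces and locally integrable symbols. He uses the dyadic representation theorem and the oscillation characterisation of Hytönen–Korte [HyK].
* Hytönen [H2] gives the simplest earlier upper bound that I know. Elaborating the method of Janson–Wolff [JW], he shows that only the size of the kernel matters when the dimension exceeds 2. He also shows that the upper and lower limits of $N^{1/Q}s_N(A_f)$ are both comparable to the Sobolev seminorm.

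In the last three works the lower bound has two stages. First, the commutator is shown to control a weak-type norm of the mean oscillations of $f$ at all scales. Then a separate theorem, of the type proved in [CST, F, HyK], identifies that norm with the Sobolev seminorm.

### What is new

The main simplification is a direct proof of the lower bound (Section 3), which needs neither of these stages and no trace formula. On a small ball $B(x,r)$, the commutator has a matrix coefficient close to $r\,a\cdot\nabla f(x)$, for a fixed vector $a$. We choose $r=t/|a\cdot\nabla f(x)|$, so that all these coefficients have size $t$. Vitali's lemma gives at least a constant times $t^{-Q}\int|a\cdot\nabla f|^Q$ disjoint balls of this kind, locally. The weak Schatten norm bounds their number.

For the upper bound (Section 4), the observation that a size estimate suffices is Hytönen's [H2]. We prove it by a single cut of the kernel, with no interpolation of Schatten classes or mixed-norm inequality. The argument combines Cwikel's idea of a bounded part plus a Hilbert–Schmidt part [C] with Hedberg's point-dependent radius [He].

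Sections 2–4 are the whole proof of Theorem 1. Section 5 is a supplement. It strengthens the trace formula [FLMSZ, Theorem 1.2] to an exact limit for $Ns_N(A_f)^Q$, which I have not found in the literature.

Testing on localised functions goes back to [JW, RS]. The scale $t/|\nabla f(x)|$ also underlies the asymptotics in [F], and mollification of the symbol is used in [LMSZ, FLMSZ]. Our lower bound uses translations and dilations, so it does not replace [H1, H2] on general metric spaces.

## 2. Standard facts

The proof of Theorem 1 uses the following four facts.

**(F1) The distance** [VSC, Chapters III–IV]. Let $d(x,y)$ be the infimum of the lengths of horizontal paths from $x$ to $y$, the $X_j$ being orthonormal. This is a left-invariant metric inducing the usual topology, and $d(\delta_rx,\delta_ry)=r\,d(x,y)$. The function $|x|=d(0,x)$ is comparable to $\varrho(x)=((\sum_j x_j^2)^2+(x'')^2)^{1/4}$. Lebesgue measure is left and right invariant, and the open ball $B(x,r)$ has measure $\omega r^Q$.

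**(F2) Covering and maximal functions** [S, Chapter I]. Every finite family of balls has a disjoint subfamily whose threefold enlargements cover its union. The Hardy–Littlewood maximal operator $\mathcal M$ is bounded on $L^p$ for $p>1$, and Lebesgue's differentiation theorem holds.

**(F3) Singular values** [GK, Chapter II]. We have $s_N(A'+A'')\le\|A'\|+N^{-1/2}\|A''\|_{HS}$. For compact $A$ and orthonormal systems $(u_i)$ and $(v_i)$, Ky Fan's inequality states that
$$\sum_{i=1}^N|\langle Au_i,v_i\rangle|\le\sum_{i=1}^Ns_i(A).$$

**(F4) The heat kernel** [FS, Chapter 1; VSC, Chapter IV]. There is a strictly positive Schwartz function $h$ such that $e^{\rho^2\Delta}$ has kernel $\rho^{-Q}h(\delta_{1/\rho}(y^{-1}x))$ for every $\rho>0$.

### The Riesz transform

Since $\sum_j\|X_ju\|_2^2=\|(-\Delta)^{1/2}u\|_2^2$, we have $\|R\|\le1$. The unitary operators
$$U_{x,r}u(y)=r^{-Q/2}u(\delta_{1/r}(x^{-1}y))$$
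satisfy $U_{x,r}^*X_jU_{x,r}=r^{-1}X_j$, so they commute with $R$.

By the spectral theorem, $R$ is the strong limit as $\varepsilon\to0$ of
$$R_\varepsilon=\frac2{\sqrt\pi}\int_\varepsilon^{1/\varepsilon}X_\ell e^{\rho^2\Delta}\,d\rho .$$
This operator has kernel $K_\varepsilon(y^{-1}x)$, where
$$K_\varepsilon(z)=\frac2{\sqrt\pi}\int_\varepsilon^{1/\varepsilon}\rho^{-Q-1}(X_\ell h)(\delta_{1/\rho}z)\,d\rho .$$
The integrand is $O((\rho+|z|)^{-Q-1})$. Hence, for $z\neq 0$,
$$|K_\varepsilon(z)|\le C|z|^{-Q},\qquad K_\varepsilon(z)\to K(z),\tag{1}$$
where $K$ is continuous off $0$ and homogeneous of degree $-Q$. In particular, $K(y^{-1}x)$ represents $R$ between functions with disjoint compact supports.

Let $e_\ell$ be the $\ell$-th coordinate vector. The line $s\mapsto se_\ell$ is an integral curve of $X_\ell$. Substituting $s=1/\rho$ and integrating by parts gives
$$K(e_\ell)=\frac2{\sqrt\pi}\int_0^\infty s^{Q-1}\frac{d}{ds}h(se_\ell)\,ds=-\frac{2(Q-1)}{\sqrt\pi}\int_0^\infty s^{Q-2}h(se_\ell)\,ds\ne0.\tag{2}$$

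### Mollification

Let $\phi_\varepsilon\in C_c^\infty(B(0,\varepsilon))$ be nonnegative with integral 1. For $f\in L^1_{\rm loc}$ put
$$f_\varepsilon(x)=\int\phi_\varepsilon(z)f(z^{-1}x)\,dz .$$
Then $f_\varepsilon$ is smooth and $f_\varepsilon\to f$ in $L^1_{\rm loc}$. If $\nabla f\in L^Q$, left invariance gives $\nabla f_\varepsilon=(\nabla f)_\varepsilon\to\nabla f$ in $L^Q$.

## 3. The lower bound

Consider the following condition on a bounded function $f$:
$$\sum_{i=1}^N|\langle A_fu_i,v_i\rangle|\le\Lambda N^{1-1/Q}\quad\text{for all $N$ and all orthonormal systems }(u_i),(v_i).\tag{3}$$
If $A_f\in\mathcal L_{Q,\infty}$, then (F3) gives (3) with $\Lambda=\frac Q{Q-1}\|A_f\|_{Q,\infty}$.

Let $B_0=B(0,1)$ and $b_j(z)=z_j1_{B_0}(z)$. For unit vectors $u,v\in L^2(B_0)$, define
$$a(u,v)=\big(\langle A_{b_j}u,v\rangle\big)_{j=1}^{2n}\in\mathbb C^{2n}.$$
The dot product below is bilinear.

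**Lemma 2.** *Let $f$ be smooth and bounded and satisfy (3). For every $a=a(u,v)$,*
$$\|a\cdot\nabla f\|_Q\le12\,\omega^{1/Q}\Lambda .$$

*Proof.* Put $g=|a\cdot\nabla f|$, and fix a nonempty compact set $E\subset\{g>0\}$. (If there is none, there is nothing to prove.) The ordinary Taylor formula for $z\mapsto f(xz)$ gives
$$f(x\,\delta_rz)=f(x)+r\,\nabla f(x)\cdot z'+O(r^2),$$
uniformly for $x\in E$, $z\in B_0$ and $0<r\le1$.

We have $U_{x,r}^*A_fU_{x,r}=A_b$ with $b(z)=f(x\,\delta_rz)$. The number $\langle A_bu,v\rangle$ is linear in $b$, vanishes for constant $b$, and has modulus at most $2\sup_{B_0}|b|$. Therefore, uniformly for $x\in E$,
$$\langle A_fU_{x,r}u,U_{x,r}v\rangle=r\,a\cdot\nabla f(x)+O(r^2).$$

Set $r(x)=t/g(x)$. The function $g$ is continuous and bounded away from zero on $E$. So we can fix $t>0$ small enough that, for all $x\in E$,
$$|\langle A_fU_{x,r(x)}u,U_{x,r(x)}v\rangle|\ge t/2,\qquad g\le2g(x)\ \text{ on }B(x,3r(x)).$$

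By compactness and (F2), there are $x_1,\dots,x_N\in E$ such that the balls $B(x_i,r(x_i))$ are disjoint and their threefold enlargements cover $E$. Thus
$$\int_Eg^Q\le\sum_{i=1}^N(2g(x_i))^Q\,\omega\,(3r(x_i))^Q=6^Q\omega\,Nt^Q .$$

The unit vectors $u_i=U_{x_i,r(x_i)}u$ live on these disjoint balls, so they are orthonormal. The same holds for $v_i=U_{x_i,r(x_i)}v$. By (3), $Nt/2\le\Lambda N^{1-1/Q}$, that is, $Nt^Q\le(2\Lambda)^Q$. Hence $\int_Eg^Q\le12^Q\omega\Lambda^Q$. Now let $E$ exhaust $\{g>0\}$. ∎

**Lemma 3.** *The vectors $a(u,v)$ span $\mathbb C^{2n}$.*

*Proof.* Given $0\ne\xi\in\mathbb C^{2n}$, we must find $u,v$ with $\xi\cdot a(u,v)\ne0$. By (2), homogeneity and continuity, $K$ is nonzero on a nonempty open subset of $B_0\setminus\{0\}$. Choose $p$ in this set with $\xi\cdot p'\ne0$.

Let $u$ and $v$ be the normalised indicators of $B(0,\varepsilon)$ and $B(p,\varepsilon)$, with $\varepsilon$ small. Then $\xi\cdot a(u,v)$ is a positive multiple of the mean of
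$$K(y^{-1}x)\;\xi\cdot(y'-x')$$
over $y\in B(0,\varepsilon)$ and $x\in B(p,\varepsilon)$. As $\varepsilon\to0$, this mean tends to $-K(p)\,\xi\cdot p'\ne0$. ∎

**Proof of the lower bound in Theorem 1.** By Lemma 3, fix a basis of $\mathbb C^{2n}$ consisting of vectors $a(u,v)$. It does not depend on $f$. Applying Lemma 2 to its elements gives $\|\nabla f\|_Q\le C\Lambda$ for every smooth bounded $f$ satisfying (3).

Now let $f\in L^\infty$ with $A_f\in\mathcal L_{Q,\infty}$, and put $\Lambda=\frac Q{Q-1}\|A_f\|_{Q,\infty}$. In the weak sense,
$$A_{f_\varepsilon}=\int\phi_\varepsilon(z)\,U_{z,1}A_fU_{z,1}^*\,dz.$$
Condition (3) is preserved by unitary conjugation and by averaging. So $f_\varepsilon$ satisfies (3), and $\|\nabla f_\varepsilon\|_Q\le C\Lambda$. For $\psi\in C_c^\infty$ it follows that
$$\Big|\int f\,X_j\psi\Big|=\lim_{\varepsilon\to0}\Big|\int(X_jf_\varepsilon)\,\psi\Big|\le C\Lambda\|\psi\|_{Q/(Q-1)} .$$
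By duality, $X_jf\in L^Q$ and $\|X_jf\|_Q\le C\Lambda$ for every $j$. ∎

## 4. The upper bound

**Lemma 4.** *Let $0\le g\in L^Q$, and let $k$ be a measurable kernel with*
$$|k(x,y)|\le(g(x)+g(y))\,d(x,y)^{1-Q}.$$
*Then $k$ defines a bounded operator $A$ on $L^2$, and $\|A\|_{Q,\infty}\le C\|g\|_Q$.*

*Proof.* We may assume $\|g\|_Q>0$. Fix $t>0$ and write
$$g(x)\,d(x,y)^{1-Q}=p(x,y)+q(x,y),$$
where $p$ is the part with $d(x,y)<t/g(x)$ and $q$ is the rest. Both vanish where $g(x)=0$.

Summing over dyadic annuli gives
$$\int_{B(x,r)}d(x,y)^{1-Q}|u(y)|\,dy\le Cr\,\mathcal Mu(x).$$
With $r=t/g(x)$, this yields $\int p(x,y)|u(y)|\,dy\le Ct\,\mathcal Mu(x)$. So $p$ defines an operator of norm at most $Ct$. Since $Q>2$,
$$\iint q(x,y)^2\,dy\,dx=C\int g(x)^2\Big(\frac{g(x)}t\Big)^{Q-2}dx=Ct^{2-Q}\|g\|_Q^Q .$$

By the hypothesis, we can split $k=k'+k''$ so that
$$|k'(x,y)|\le p(x,y)+p(y,x),\qquad|k''(x,y)|\le q(x,y)+q(y,x).$$
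Thus $A$ is bounded, and (F3) gives
$$s_N(A)\le Ct+CN^{-1/2}t^{1-Q/2}\|g\|_Q^{Q/2}.$$
Take $t=N^{-1/Q}\|g\|_Q$. ∎

The next lemma is the classical pointwise inequality for Sobolev functions; see [HaK]. We include its standard proof for completeness.

**Lemma 5.** *Let $f\in L^1_{\rm loc}$ with $\nabla f\in L^Q$, and put $g=\mathcal M|\nabla f|$. For all $x,y$ outside a null set,*
$$|f(x)-f(y)|\le C\,d(x,y)\,(g(x)+g(y)).$$

*Proof.* Let $B=B(x,r)$, and write $f_B$ for the mean of $f$ over $B$. If $|z|<2r$, join $0$ to $z$ by a horizontal path $\gamma:[0,1]\to\mathbb H^n$ of speed less than $2r$. For smooth $f$, right invariance of the measure gives
$$\int_B|f(wz)-f(w)|\,dw\le2r\int_0^1\!\!\int_B|\nabla f|(w\gamma(s))\,dw\,ds\le2r\int_{B(x,3r)}|\nabla f| .$$
Integrating over $|z|<2r$ yields $\int_B|f-f_B|\le Cr\int_{B(x,3r)}|\nabla f|$. This inequality extends to our $f$ by mollification.

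Consequently $|f_{B'}-f_B|\le Crg(x)$ for every ball $B'\subset B$ of radius $r/2$. Summing over the radii $2^{-i}r$ gives $|f(x)-f_{B(x,r)}|\le Crg(x)$ at each Lebesgue point $x$. Finally, take $r=d(x,y)$ and compare $f(x)$, $f_{B(x,2r)}$, $f_{B(y,r)}$ and $f(y)$ in turn. ∎

**Proof of the upper bound in Theorem 1.** Let $f\in L^\infty\cap\dot W^{1,Q}$ and $g=\mathcal M|\nabla f|$. By (1) and Lemma 5, the kernels of $[R_\varepsilon,M_f]$ are dominated by $C(g(x)+g(y))\,d(x,y)^{1-Q}$. By Lemma 4, this majorant is the kernel of a bounded operator. Dominated convergence in $\langle[R_\varepsilon,M_f]u,v\rangle$ therefore shows that $A_f$ has kernel
$$K(y^{-1}x)\,(f(y)-f(x)),\tag{4}$$
with the same majorant. Lemma 4 and (F2) give $\|A_f\|_{Q,\infty}\le C\|g\|_Q\le C\|\nabla f\|_Q$. ∎

This completes the proof of Theorem 1.

**Remark.** The same proof works on every stratified group of homogeneous dimension $Q>2$, including $\mathbb R^Q$. Use exponential coordinates, and let $x'$ be the first-layer component of $x$.

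## 5. Supplement: the Weyl law and the trace formula

This section is not needed for Theorem 1. Let $\mathcal Y$ be the direct sum of two copies of the Schatten class $\mathcal L_Q(L^2(\mathbb R^n))$, with $\|Y\|_{\mathcal Y}^Q=\operatorname{Tr}|Y^-|^Q+\operatorname{Tr}|Y^+|^Q$.

**Theorem 6.** *There are linearly independent $Y_1,\dots,Y_{2n}\in\mathcal Y$, depending only on $n$ and $\ell$, such that every $f\in L^\infty\cap\dot W^{1,Q}$ satisfies*
$$\lim_{N\to\infty}Ns_N(A_f)^Q=W(f):=\int_{\mathbb H^n}\Big\|\sum_jX_jf(x)\,Y_j\Big\|_{\mathcal Y}^Q\,dx .$$

A continuous normalised trace $\varphi$ on $\mathcal L_{1,\infty}$ equals 1 on $\operatorname{diag}(1/N)$ and vanishes on operators with $s_N=o(1/N)$ [LSZ]. Hence Theorem 6 gives $\varphi(|A_f|^Q)=W(f)$, which is [FLMSZ, Theorem 1.2].

The proof uses the classical moment method for Szegő-type limits and the Birman–Solomyak approximation argument. It needs one more standard fact.

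**(F5) Plancherel's theorem** [FR, Chapter 6]. The Schrödinger representations $\pi_\lambda$, $\lambda\in\mathbb R\setminus\{0\}$, act on $L^2(\mathbb R^n)$ and satisfy $\pi_{r^2\lambda}=\pi_\lambda\circ\delta_r$. The transform $\hat\kappa(\lambda)=\int\kappa(z)\pi_\lambda(z)\,dz$ takes convolution to composition, and takes $\kappa^*(z)=\overline{\kappa(z^{-1})}$ to the adjoint. With $d\mu=c_n|\lambda|^nd\lambda$,
$$\|\hat\kappa(\lambda)\|\le\|\kappa\|_1,\qquad\int\|\hat\kappa(\lambda)\|_{HS}^2\,d\mu(\lambda)=\|\kappa\|_2^2 .$$
The transform thus extends to $L^1+L^2$. It is injective there, as one sees by convolving with test functions.

*Proof of Theorem 6.* Let $\mathcal N(s,A)$ be the number of singular values of $A$ exceeding $s$. The claim is equivalent to $t^Q\mathcal N(t,A_f)\to W(f)$ as $t\to0$. We use the elementary inequalities
$$\mathcal N(s+s',A+A')\le\mathcal N(s,A)+\mathcal N(s',A'),\tag{5}$$
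$$\mathcal N(2s,A+A')\le s^{-2}\|A'\|_{HS}^2\quad\text{if }\|A\|\le s.\tag{6}$$
For $\kappa\in L^1+L^2$, put $\nu(s,\kappa)=\int\mathcal N(s,\hat\kappa(\lambda))\,d\mu(\lambda)$. By (F5), $\nu$ also satisfies (5) and (6), with the $L^1$ and $L^2$ norms replacing the operator and Hilbert–Schmidt norms.

**Step 1: the operators $Y_j$.** For $\xi\in\mathbb C^{2n}$, let $\kappa_\xi(z)=K(z^{-1})\,\xi\cdot z'$. This function is homogeneous of degree $1-Q$, and
$$\int_{|z|\le r}|\kappa_\xi|\le C|\xi|r,\qquad\int_{|z|\ge r}|\kappa_\xi|^2\le C|\xi|^2r^{2-Q}.\tag{7}$$
So $\kappa_\xi\in L^1+L^2$, and $\nu(s,\kappa_\xi)<\infty$ for all $s>0$ by (6).

By homogeneity, $|\lambda|^{1/2}\hat\kappa_\xi(\lambda)$ is invariant almost everywhere under each positive dilation of $\lambda$. It therefore equals a constant operator $Y^\pm(\xi)$ almost everywhere on each half-line. The map $\xi\mapsto Y(\xi)=(Y^-(\xi),Y^+(\xi))$ is linear. It is injective because, by (2), $\kappa_\xi\ne0$ for $\xi\ne0$. Moreover,
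$$\nu(s,\kappa_\xi)=c_n\sum_\pm\int_0^\infty\mathcal N(s\sqrt\lambda,Y^\pm(\xi))\,\lambda^n\,d\lambda=\frac{c_n}{n+1}\,s^{-Q}\|Y(\xi)\|_{\mathcal Y}^Q .$$
Define $Y_j=(c_n/(n+1))^{1/Q}\,Y(e_j)$. These are linearly independent elements of $\mathcal Y$, and
$$\int\nu(s,\kappa_{\nabla f(x)})\,dx=s^{-Q}W(f).\tag{8}$$

**Step 2: truncation.** In Steps 2–4, assume $f\in C_c^\infty$ and allow constants to depend on $f$. Fix a small $\varepsilon>0$ and put $\eta=\sqrt\varepsilon$. Let $D_t$ be obtained from $t^{-1}A_f$ by restricting its kernel to $\varepsilon t<d(x,y)<t/\varepsilon$. Let $\sigma_x$ be the restriction of $\kappa_{\nabla f(x)}$ to $\varepsilon<|z|<1/\varepsilon$.

The kernel (4) is $O(d(x,y)^{1-Q})$ and vanishes unless $x$ or $y$ lies in $\operatorname{supp}f$. So the near part of $t^{-1}A_f-D_t$ has norm at most $C\varepsilon$, by Schur's test. The far part has squared Hilbert–Schmidt norm at most $Ct^{-Q}\varepsilon^{Q-2}$. Since $Q\ge4$, (6) and (7) give, for small $\varepsilon$,
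$$t^Q\mathcal N(\eta,t^{-1}A_f-D_t)\le C\varepsilon,\qquad\int\nu(\eta,\kappa_{\nabla f(x)}-\sigma_x)\,dx\le C\varepsilon.\tag{9}$$

**Step 3: moments.** By (4) and Taylor's formula, the kernel of $D_t$ satisfies
$$t^QD_t(x\,\delta_tz,\ x\,\delta_tw)\to\sigma_x(z^{-1}w)\qquad(t\to0).$$
The left side is bounded by $C\varepsilon^{1-Q}$ and vanishes if $d(z,w)\ge1/\varepsilon$.

The operator $D_t$ is Hilbert–Schmidt. For $m\ge1$, write $\operatorname{Tr}(D_t^*D_t)^m$ as the cyclic integral of $2m$ kernels over points $w_0,\dots,w_{2m-1}$. Substitute $w_0=x$ and $w_i=x\,\delta_tz_i$ for $i\geq1$; the Jacobian is $t^{(2m-1)Q}$. After multiplication by $t^Q$, the integrand is uniformly bounded and supported in a fixed compact set for $t\le1$. Dominated convergence and (F5) give
$$t^Q\operatorname{Tr}|D_t|^{2m}\to\int(\sigma_x^**\sigma_x)^{*m}(0)\,dx=\iint\operatorname{Tr}|\hat\sigma_x(\lambda)|^{2m}\,d\mu(\lambda)\,dx .$$

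The operators $D_t$ and $\hat\sigma_x(\lambda)$ have norm at most $C/\varepsilon$. Let $F$ be continuous and vanish near $0$. Approximate $F(s)/s^2$ uniformly on $[0,C/\varepsilon]$ by polynomials in $s^2$. The case $m=1$ controls the error, so
$$t^Q\operatorname{Tr}F(|D_t|)\to\iint\operatorname{Tr}F(|\hat\sigma_x(\lambda)|)\,d\mu(\lambda)\,dx.\tag{10}$$

**Step 4: removing the truncation.** Choose $F$ with $1_{(1-\eta,\infty)}\le F\le1_{(1-2\eta,\infty)}$. By (5) and (8)–(10),
$$\limsup_{t\to0}t^Q\mathcal N(t,A_f)\le\int\nu(1-2\eta,\sigma_x)\,dx+C\varepsilon\le(1-3\eta)^{-Q}W(f)+2C\varepsilon .$$
Choosing instead $1_{(1+2\eta,\infty)}\le F\le1_{(1+\eta,\infty)}$ gives
$$\liminf_{t\to0}t^Q\mathcal N(t,A_f)\ge\int\nu(1+2\eta,\sigma_x)\,dx-C\varepsilon\ge(1+3\eta)^{-Q}W(f)-2C\varepsilon .$$
Letting $\varepsilon\to0$ proves the theorem for $f\in C_c^\infty$.

**Step 5: general symbols.** Let $f\in L^\infty\cap\dot W^{1,Q}$. Take a smooth $\theta$ equal to 1 on $(-\infty,1]$ and to 0 on $[2,\infty)$, and put $\chi_m=\theta(m^{-1}\log\varrho)$. Then $\|\nabla\chi_m\|_Q^Q\le Cm^{1-Q}$. Since $f$ is bounded, $\nabla(\chi_mf)\to\nabla f$ in $L^Q$. Mollifying gives $f^{(m)}\in C_c^\infty$ with $\nabla f^{(m)}\to\nabla f$ in $L^Q$, and hence $W(f^{(m)})\to W(f)$.

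For $0<\eta<1$, the upper bound in Theorem 1 gives
$$\sup_{t>0}t^Q\mathcal N(\eta t,A_f-A_{f^{(m)}})\le C\eta^{-Q}\|\nabla f-\nabla f^{(m)}\|_Q^Q\to0\qquad(m\to\infty).$$
By (5), the upper and lower limits of $t^Q\mathcal N(t,A_f)$ lie between $(1+\eta)^{-Q}W(f)$ and $(1-\eta)^{-Q}W(f)$. Let $\eta\to0$. ∎
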